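\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bE}{\mathbf E}
\newcommand{\bL}{\mathbf L}
\newcommand{\bb}{\mathbf b}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\ceff}{c_{\mathrm{eff}}}
\DeclareMathOperator{\tr}{tr}
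\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[From Higgs bundles to $\cW$-algebra representations]{From filtered Higgs bundles to $\cW$-algebra representations, without coprimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study filtered $SL(K)$-Higgs bundles on $\mathbb{CP}^1$ whose eigenvalues grow like $z^{N/K}dz$, for arbitrary $K$ and $N$. In the coprime case Fredrickson and Neitzke matched the $\C^\times$-fixed points with the representations in a $\cW_K$ minimal model, and proved $\mu=\frac1{12}(K-1-\ceff)$, where $\mu$ is a regulated $L^2$ norm. We remove the coprimality hypothesis. To do so we classify the simple modules of the simple $\cW_K$-algebra at level $-K+\frac{K}{K+N}$, which is in general not admissible. The modules of real weight correspond exactly to the filtered bundles which carry such a Higgs field. We also show that $\mu\ge\frac1{12}(K-1-\ceff)$ at every point of the moduli space, determine when equality holds, and compute $\mu$ at every fixed point.
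\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Higgs bundles and minimal models}

An $SL(K)$-Higgs bundle on $\mathbb{CP}^1$ with a single singularity at $z=\infty$ is a rather concrete object: a traceless polynomial matrix $\varphi=\phi(z)\,dz$, together with a filtration recording the growth of sections. Let $\cM_{K,N}$ be the set of polystable ones whose eigenvalues are asymptotic to $\e^{2\pi\I p/K}z^{N/K}dz$, in the sense of \S\ref{sec:M}. It carries a $\C^\times$-action, and a function
\begin{equation}\label{eq:mu}
\mu=\lim_{R\to\infty}\frac{\I}{\pi}\int_{|z|\le R}\bigl(|\phi|_h^2-K|z|^{2N/K}\bigr)\,dz\wedge d\bar z ,
\end{equation}
where $h$ is a harmonic metric.

For $K$ and $N$ coprime, Fredrickson and Neitzke \cite{FN} found a bijection between the fixed points and the representations in the $(K,K+N)$ minimal model of $\cW_K$. Their main theorem says that, under this bijection,
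\begin{equation}\label{eq:FN}
\mu=\tfrac1{12}(K-1-\ceff),
\end{equation}
where $\ceff$ is the effective central charge. This statement needs coprimality, and it concerns only finitely many points of $\cM_{K,N}$. Our main result, Theorem \ref{thm:main}, removes both restrictions. Throughout, $K\ge2$ and $N\ge1$ are arbitrary, and
\[
d=\gcd(K,N),\qquad K=dm,\qquad N=dn,\qquad s=N/K,\qquad \nu=1+s .
\]

\subsection{The representations}

Let $\fh=\{a\in\C^K:\sum a_i=0\}$ and $\|a\|^2=\sum a_i^2$. The universal principal $\cW$-algebra of $\mathfrak{sl}_K$ at level $-K+1/\nu$ has one simple positive-energy module $\bL(a)$ for each $a\in\fh$, up to permutation. In our normalization
\begin{equation}\label{eq:ceff}
\ceff(a)=K-1-\frac{12K}{K+N}\|a\|^2 .
\end{equation}
Let $\cW_{K,N}$ be the simple quotient of this vertex algebra. For $d=1$ its simple modules make up the minimal model. For $d>1$ the level is not admissible, and there is no minimal model to appeal to.

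We prove that, for every $d$, $\bL(a)$ is a $\cW_{K,N}$-module if and only if $a$ lies in
\begin{equation}\label{eq:S}
S_{K,N}=\{a\in\fh:\ \text{for some permutation }\tau,\ \ a_i-a_{\tau(i)}+s\in\Z_{\ge0}\text{ for all }i\}.
\end{equation}
This set is a finite union of affine spaces of dimension $d-1$. Its real points $\alpha$ are exactly those for which the filtered bundle $\cE_\alpha=\bigoplus\cO(\alpha_i)$ carries a Higgs field with our singularity.

\subsection{The regulated norm}

Thus every point $[(\cE_\alpha,\varphi)]\in\cM_{K,N}$, fixed or not, determines a $\cW_{K,N}$-module $\bL(\alpha)$. We show that
\begin{equation}\label{eq:ineq}
\mu\ge\tfrac1{12}\bigl(K-1-\ceff(\alpha)\bigr),
\end{equation}
and determine when equality holds. For $d=1$ it holds precisely at the fixed points. So \eqref{eq:FN} is the equality case of an inequality valid on all of $\cM_{K,N}$.

For $d>1$ the Hitchin equation at a fixed point need not reduce to the Toda lattice. Nevertheless $\mu$ can be computed at every fixed point: \eqref{eq:FN} acquires an explicit correction from the parabolic weights at $\infty$.

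\subsection{Earlier work}

For $K=2$, including even $N$, the values of $\mu$ at fixed points were computed and compared with vertex algebra modules in \cite{FPYY}. Guest and Otofuji \cite{GO} interpreted the correspondence of \cite{FN} through Stokes data. Moduli spaces for general homogeneous singularities were constructed in \cite{BBMY}. Shan, Xie and Yan proposed a general dictionary between fixed loci and simple modules \cite{SXY1}, and established a bijection at boundary admissible levels \cite{SXY2}. For $\mathfrak{sl}_K$ those levels are the coprime case.

At non-admissible levels there are predictions of Xie \cite{X}. There are also conjectures of Shan, Yan and Zhao \cite{SYZ}, which describe the simple modules of quasi-lisse affine vertex algebras by left cells; our use of cells is motivated by their picture. Jiang, Song and Wu \cite{JSW} have found the weights of generators of the maximal ideal of every noncritical universal affine vertex algebra. Adamovi\'c and Vukorepa \cite{AV} classified the simple modules of one non-admissible $\cW$-algebra of type $D_4$, and we follow their way of passing from affine modules to $\cW$-modules.

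On the way to \eqref{eq:S} we classify the simple highest weight modules of the simple affine vertex algebra of $\mathfrak{sl}_K$ at level $-K+K/M$, for every $M\ge1$. This was known when $\gcd(K,M)=1$ \cite{A16} and when $K\mid M$ \cite{GK}, and the case $M=2$ with $K$ even was studied in \cite{AM}. To our knowledge the general classification is new, as is \eqref{eq:ineq} even for $d=1$.

\subsection{Scope}

Like \cite{FN}, we treat $\cM_{K,N}$ as a set. We do not prove that $\mu$ is a moment map, although \eqref{eq:ineq} is what this would predict. One might hope that the description \eqref{eq:S} extends to all simply laced Lie algebras. In \S\ref{sec:D4} we show that its direct analogue is false for $\mathfrak{so}_8$.

\section{The set $\cM_{K,N}$}\label{sec:M}

\subsection{Higgs bundles of type $(K,N)$}

By the filtered Grothendieck lemma of \cite[\S2]{FN}, a filtered $SL(K)$-bundle on $(\mathbb{CP}^1,\{\infty\})$ is isomorphic to $\cE_\alpha=\bigoplus\cO(\alpha_i)$ for some real $\alpha\in\fh$. This bundle has a frame $e_1,\dots,e_K$ over $\C$, and the \emph{order} of a section $\sum f_ie_i$ at $\infty$ is $\max_i(\deg f_i-\alpha_i)$. We use the same definition when the $f_i$ are finite sums of real powers of $z$.

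\begin{defn}\label{def:type}
A Higgs field $\phi\,dz$ on $\cE_\alpha$ has \emph{type $(K,N)$} if $\phi$ is a polynomial matrix with
\[
\deg\phi_{ij}\le\alpha_i-\alpha_j+s,
\]
whose eigenvalues near $\infty$ are $\lambda_p=\e^{2\pi\I p/K}z^s+o(|z|^{-1})$, $p=1,\dots,K$. It is \emph{homogeneous} if, after an automorphism of $\cE_\alpha$, we have $\phi_{ij}=X_{ij}z^{\alpha_i-\alpha_j+s}$ for a constant matrix $X$. Let $\cM_{K,N}$ be the set of isomorphism classes of polystable Higgs bundles of type $(K,N)$.
\end{defn}

These filtered Higgs bundles are good. Indeed, on a ramified cover $z^{-s}\phi$ preserves the filtration and has distinct eigenvalues at $\infty$, so its spectral projectors $\pi_p$ also preserve the filtration. We do not fix the parabolic weights. For $d=1$ they are forced: Proposition \ref{prop:shape} below gives $\alpha_i\in\frac1{2K}\Z$, and $\cM_{K,N}$ is the set defined in \cite{FN}.

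A \emph{harmonic metric} is a solution $h$ of
\begin{equation}\label{eq:hitchin}
\partial_{\bar z}(h^{-1}\partial_zh)=[\phi,\phi^\dagger],\qquad \phi^\dagger=h^{-1}\phi^*h,
\end{equation}
which is adapted to the filtration. Adaptedness implies that the Gram matrix $H$ of the frame $z^{\alpha_i}e_i$ is $O(|z|^\epsilon)$ for all $\epsilon>0$. The harmonic function $\log\det h$ is therefore constant. We normalize $\det h=1$, and then also $H^{-1}=O(|z|^\epsilon)$.

Call a function \emph{negligible} if it is $O(|z|^{-j})$ at $\infty$ for every $j$. We use two analytic facts.
\begin{itemize}
\item A harmonic metric exists if and only if the Higgs bundle is polystable \cite{BB,M2}. In our case the stable summands have different eigenvalues, so they are orthogonal, and the metric is unique up to a positive constant on each.
\item Each $|\pi_p-\pi_p^\dagger|_h$ is negligible. This is the wild form of Simpson's main estimate \cite[\S7.2]{M1}.
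\end{itemize}
The second fact implies that
\begin{equation}\label{eq:decouple}
|[\phi,\phi^\dagger]|_h\quad\text{and}\quad|\phi|_h^2-\sum_p|\lambda_p|^2\quad\text{are negligible.}
\end{equation}

\subsection{The stratification}

Let $\bb=(b_1,\dots,b_m)\in\Z_{\ge0}^m$ have sum $n$. As in \cite{FN}, let $\alpha_\bb\in\R^m$ be the vector with sum zero and $\alpha_i-\alpha_{i+1}=b_i-s$, indices being read mod $m$. Let $\phi_\bb$ be the $m\times m$ matrix whose only nonzero entries are $z^{b_i}$ in position $(i,i+1)$. Write $\mathbf 1=(1,\dots,1)$.

\begin{lem}\label{lem:blocks}
Up to permutation, the elements of $S_{K,N}$ are the vectors
\begin{equation}\label{eq:blocks}
(\alpha_{\bb^1}+t_1\mathbf 1,\ \dots,\ \alpha_{\bb^d}+t_d\mathbf 1),\qquad t_j\in\C,\quad\textstyle\sum t_j=0 .
\end{equation}
\end{lem}

\begin{proof}
These are the elements for which $\tau$ can be chosen with all cycles of length $m$. Given $a\in S_{K,N}$, group the indices by the class of $a_i$ mod $\Z$. Totally order each group by $\re a_i$, breaking ties arbitrarily. The permutation $\tau$ maps the group of class $c$ bijectively to the group of class $c+s$, with $\re a_{\tau(i)}\le\re a_i+s$. This inequality persists if we replace each of these bijections by the order-preserving one. After this replacement $\tau^m$ preserves each group and its order, so $\tau^m=1$. No smaller positive power preserves any group.
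\end{proof}

\begin{prop}\label{prop:shape}
For real $\alpha\in\fh$, the bundle $\cE_\alpha$ carries a Higgs field of type $(K,N)$ if and only if $\alpha\in S_{K,N}$. In that case it carries a homogeneous one.
\end{prop}

\begin{proof}
If $\phi$ has type $(K,N)$, then $\deg\det\phi=N$. So some product $\prod_i\phi_{i,\tau(i)}$ has degree $N=\sum_i(\alpha_i-\alpha_{\tau(i)}+s)$. Each factor then attains its degree bound, and $\alpha\in S_{K,N}$. Conversely, if $\alpha$ is as in \eqref{eq:blocks}, take
\begin{equation}\label{eq:sum}
\phi=\bigoplus_{j=1}^d\e^{2\pi\I j/K}\phi_{\bb^j}.
\end{equation}
Its eigenvalues are $z^s$ times the $K$-th roots of unity.
\end{proof}

\section{The $\C^\times$-action and its fixed points}

In matrix terms the action of \cite{FN} is $\phi(z)\mapsto\e^{-s\zeta}\phi(\e^\zeta z)$, for $\zeta\in\C/2\pi\I m\Z$. Homogeneous Higgs bundles are fixed up to isomorphism. For $d=1$ they are the only fixed points \cite[\S3]{FN}. For $d>1$ there are others (see \S\ref{sec:22}), so we need a more flexible notion.

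\begin{defn}
Let $h$ be a harmonic metric. A \emph{symmetric frame of weight} $a\in\fh\cap\R^K$ is a polynomial frame $f_1,\dots,f_K$ over $\C$ such that, in the frame $z^{a_i}f_i$, the metric depends only on $|z|$ and $\phi=z^sX$ with $X$ constant. If $v_1,\dots,v_K$ are the eigenvectors of $X$, let $\beta_p$ be the order of the section $\sum_i(v_p)_iz^{a_i}f_i$. We call $\beta\in\R^K$ the \emph{weight at $\infty$}.
\end{defn}

\begin{prop}\label{prop:frames}
Every fixed point of $\cM_{K,N}$ has a symmetric frame. A homogeneous one has a symmetric frame with $a=\alpha$ and $\beta=0$. The weights $a$ which occur are exactly the real points of $S_{K,N}$.
\end{prop}

\begin{proof}
Consider pairs $(\vartheta,U)$, where $\vartheta\in\R$ and $U$ is an operator on polynomial sections of the form $(U\sigma)(z)=\gamma(z)\sigma(\e^{\I\vartheta}z)$, $\gamma\in\operatorname{Aut}\cE_\alpha$, satisfying
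\[
U\phi=\e^{\I s\vartheta}\phi\,U,\qquad|U\sigma|_h(z)=|\sigma|_h(\e^{\I\vartheta}z).
\]
These pairs form a closed subgroup of the Lie group $\R\ltimes\operatorname{Aut}\cE_\alpha$. Rotations preserve \eqref{eq:hitchin}, and $h$ is unique up to automorphisms of the Higgs bundle. So at a fixed point this subgroup surjects onto $\R$, and contains a one-parameter group $(\vartheta,U_\vartheta)$.

The $U_\vartheta$ preserve the finite-dimensional spaces of sections of bounded order. They are unitary for the $L^2$ norm on the unit disc. Hence they define an $\R$-grading of the free $\C[z]$-module of sections, in which $z$ has degree $1$ and $\phi$ has degree $s$. By the graded Nakayama lemma there is a homogeneous basis $f_i$, of degrees $-a_i$. Multiplying $U_\vartheta$ by a character, we arrange $\sum a_i=0$. This is a symmetric frame.

If $\phi$ is homogeneous, define $U_\vartheta$ by $U_\vartheta e_i=\e^{-\I\alpha_i\vartheta}e_i$. It preserves each stable summand and multiplies the metric there by some $\e^{c\vartheta}$. Its action on the fiber at $0$ is bounded, so $c=0$. Thus $(e_i)$ is a symmetric frame of weight $\alpha$, and $\beta=0$ by the definition of order.

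In any symmetric frame the entries $X_{ij}z^{a_i-a_j+s}$ of $\phi$ are polynomials and $\det X\neq0$, so $a\in S_{K,N}$. Conversely, let $a$ be real and of the form \eqref{eq:blocks}. Put the Higgs field \eqref{eq:sum} on $\bigoplus_j\cE_{\alpha_{\bb^j}}$. The summands are irreducible of degree zero, so this is a homogeneous point of $\cM_{K,N}$. Since $\phi$ and $h$ are block diagonal, the standard frame remains symmetric when the weights of the $j$-th block are shifted by $t_j$.
\end{proof}

\section{The regulated $L^2$ norm}

Put $z=\e^w$ and $w=t+\I\vartheta$. A dot denotes $\partial_t$, and $\langle\cdot\rangle$ denotes the mean over $\vartheta\in\R$. Then \eqref{eq:mu} becomes
\[
\mu=4\int_\R F(t)\,dt,\qquad F(t)=\langle|z\phi|_h^2\rangle-K\e^{2\nu t}.
\]
The function $F$ decays exponentially at both ends, so $\mu$ is finite. At $-\infty$ this is clear. At $+\infty$ it follows from \eqref{eq:decouple} and Parseval's identity, because $z\lambda_p-\e^{2\pi\I p/K}z^\nu$ is a convergent Puiseux series with negative exponents.

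\subsection{A monotonicity identity}

Consider matrix functions of $w$ which are finite sums of terms $\e^{\I c\vartheta}f$, with $c\in\R$ and $f$ smooth and $2\pi$-periodic in $\vartheta$. Call such a function \emph{exterior} if its Fourier expansion has the form $\sum_{j\ge0}f_j(t)\e^{-\I j\vartheta}$, where $j$ is real. Exterior functions form an algebra, on which $f\mapsto f_0$ is multiplicative.

The following identity extends the radial integration by parts of \cite[\S4]{FN}. Our use of it is modeled on the Morse theory of the energy on loop groups \cite[Chapter 8]{PS}.

\begin{lem}\label{lem:identity}
In a holomorphic frame over the $w$-plane, write $\varphi=\Phi\,dw$ and write the metric as $H=g^*g$. Suppose that $g$, $g^{-1}$ and $\e^{-\nu w}\Phi$ are exterior. Put
\begin{gather*}
B=(\partial_{\bar w}g)g^{-1}=\sum_{j\ge0}B_j\e^{-\I j\vartheta},\qquad
\Psi=g\Phi g^{-1}=\sum_{j\ge0}\Psi_j\e^{\I(\nu-j)\vartheta},\\
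G=\langle|B+B^*|^2\rangle,\qquad D=\sum_{j>0}j\,(|B_j|^2+|\Psi_j|^2).
\end{gather*}
Then
\begin{equation}\label{eq:identity}
4\nu F=\frac{d}{dt}(2F-G)+4D .
\end{equation}
\end{lem}

\begin{proof}
In the unitary frame given by $g$, holomorphy of $\Phi$ and \eqref{eq:hitchin} read
\begin{equation}\label{eq:unitary}
\partial_{\bar w}\Psi=[B,\Psi],\qquad\partial_wB+(\partial_wB)^*-[B,B^*]=[\Psi,\Psi^*].
\end{equation}
The first equation gives
\[
\frac d{dt}\langle|\Psi|^2\rangle=2\sum_j(\nu-j)|\Psi_j|^2+4\re\langle\tr B[\Psi,\Psi^*]\rangle .
\]
We evaluate the last term with the second equation. We have $\tr B[B,B^*]=0$ and $2\partial_wB=\sum_j(\dot B_j-jB_j)\e^{-\I j\vartheta}$. Since $B$ is exterior, only $B_0$ contributes to $\langle\tr B\,\partial_wB\rangle$. Hence
\begin{align*}
4\re\langle\tr B[\Psi,\Psi^*]\rangle&=\frac d{dt}\Bigl(\re\tr B_0^2+\sum_j|B_j|^2\Bigr)-2\sum_jj|B_j|^2\\
&=\tfrac12\dot G-2\sum_jj|B_j|^2 .
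\end{align*}
As $F=\langle|\Psi|^2\rangle-K\e^{2\nu t}$, we get $\dot F=2\nu F+\frac12\dot G-2D$.
\end{proof}

\subsection{The value at a fixed point}

\begin{prop}\label{prop:fixed}
If there is a symmetric frame with weights $a$ and $\beta$, then $\nu\mu=\|a\|^2-\|\beta\|^2$.
\end{prop}

\begin{proof}
Use the frame $z^{a_i}f_i$, so that $H=H(t)$ and $\Phi=\e^{\nu w}X$. Solve $\dot g=\frac12gH^{-1}\dot H$ with $g^*g=H$ at $t=0$. Then $g^*g=H$ for all $t$, and $Q=\dot gg^{-1}=2B$ is Hermitian. In Lemma \ref{lem:identity} we have $D=0$ and $G=|Q|^2$, so $\nu\mu=G(-\infty)-G(+\infty)$.

Along $\vartheta=0$ we have $H=\e^{t\diag a}\,h\,\e^{t\diag a}$, where $h$ is the Gram matrix of the $f_i$. By symmetry $h(0)$ commutes with $\diag a$. Hence $G=\frac14\tr(H^{-1}\dot H)^2\to\|a\|^2$ as $t\to-\infty$.

By \eqref{eq:unitary} and \eqref{eq:decouple}, $\dot Q=2[\Psi,\Psi^*]$ is negligible. So $Q$ has a limit $Q_\infty$, and $Q-Q_\infty$ is negligible. Integrating the equation for $\e^{-tQ_\infty}g$ gives
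\[
g=(1+\varepsilon(t))\,\e^{tQ_\infty}g_\infty ,
\]
with $\varepsilon$ negligible and $g_\infty$ invertible. Decompose $g_\infty Xg_\infty^{-1}=\sum_cX_c$ into eigenvectors of $\ad Q_\infty$. By \eqref{eq:decouple}, $|gXg^{-1}|^2-K$ is negligible, and therefore so is $\sum_c\e^{2ct}|X_c|^2-K$. This forces $X_c=0$ for $c\ne0$.

Since $X$ has distinct eigenvalues, each $g_\infty v_p$ is thus an eigenvector of $Q_\infty$. Its eigenvalue is $\lim t^{-1}\log|gv_p|$, which is $\beta_p$ because the metric is adapted. So $G(+\infty)=\|\beta\|^2$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop:bound}
Every $[(\cE_\alpha,\varphi)]\in\cM_{K,N}$ satisfies $\nu\mu\ge\|\alpha\|^2$, with equality if and only if $\varphi$ is homogeneous.
\end{prop}

\begin{proof}
Let $A=\diag\alpha$ and use the frame $z^{\alpha_i}e_i$. By Definition \ref{def:type}, $\e^{-\nu w}\Phi$ is exterior.

First we construct $g$. Write $A=A''+A'$, with $A''$ integral and the entries of $A'$ in $[0,1)$. Order the basis so that the entries of $A'$ are nonincreasing. By the factorization theorem \cite[Theorem 8.1.1]{PS}, a smooth positive Hermitian loop can be written as $\gamma^*\gamma$, where $\gamma$ extends holomorphically and invertibly outside the circle, including $\infty$. If $\gamma(\infty)$ is required to be upper triangular with positive diagonal, then $\gamma$ is unique and depends smoothly on the loop. Apply this to $(z^{A''})^*hz^{A''}$ on each circle $|z|=\e^t$, obtaining $\gamma_t$, and put
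\[
g=\e^{tA'}z^{-A'}\gamma_t\,z^{A'}.
\]
Then $g^*g=H$, and triangularity makes $g$ and $g^{-1}$ exterior. So Lemma \ref{lem:identity} applies.

Next we show that $G(t)\to0$ as $t\to+\infty$. Fix $t>0$ and a unit vector $v$. The function $g^{-1}v$ on the line $\re w=t$ extends to a bounded, nowhere zero holomorphic function $\sigma$ on $\re w\ge t$. By the curvature inequality for holomorphic sections and \eqref{eq:decouple},
\[
\Delta\log|\sigma|_H\ge-2\,|[\Phi,\Phi^\dagger]|_H\ge-C\e^{-\re w},
\]
with $C$ independent of $t$ and $v$. So $\log|\sigma|_H+C\e^{-\re w}$ is subharmonic. It is constant on the boundary line, and at most $\epsilon\re w+C_\epsilon$ for every $\epsilon>0$. By the Phragm\'en--Lindel\"of principle it is bounded by its boundary value. Hence $\partial_t\log|\sigma|_H\le C\e^{-t}$ on the line.

On that line $g\sigma=v$ is constant, and $\partial_{\bar w}(g\sigma)=Bg\sigma$, so $\partial_t(g\sigma)=2Bv$. The last inequality therefore says $v^*(B+B^*)v\le C\e^{-t}$. On each circle $\det g$ has modulus one and extends invertibly over $\infty$, so it is independent of $\vartheta$. Thus $\tr(B+B^*)=0$, and we conclude that $G=O(\e^{-2t})$.

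Now consider $t\le0$. There $h$ and $h^{-1}$ are bounded, so $C^{-1}|\e^{tA}v|\le|gv|\le C|\e^{tA}v|$ for all $v$. Taking the mean of $gv$ gives $|g_0v|\le C|\e^{tA}v|$. Taking the mean of $\e^{tA}g^{-1}g_0v$ gives the reverse bound. Thus
\begin{equation}\label{eq:g0}
C^{-1}|\e^{tA}v|\le|g_0v|\le C|\e^{tA}v| .
\end{equation}
Give the positive Hermitian matrices the invariant metric $\tr(H^{-1}dH)^2$. By \eqref{eq:g0}, the path $g_0^*g_0$ stays a bounded distance from the minimizing geodesic $\e^{2tA}$, whose speed is $2\|\alpha\|$. Since $B_0=\frac12\dot g_0g_0^{-1}$, the speed of $g_0^*g_0$ is $2|B_0+B_0^*|\le2\sqrt G$. Therefore $\limsup_{t\to-\infty}G\ge\|\alpha\|^2$. Integrating \eqref{eq:identity} gives
\[
\nu\mu\ge\|\alpha\|^2+4\int_\R D\,dt .
\]

Suppose $\nu\mu=\|\alpha\|^2$. Then $D=0$, so $B=B_0$ and $\Psi=\Psi_0\e^{\I\nu\vartheta}$. It follows that $u=g_0^{-1}g$ is holomorphic in $w$, and that $u\Phi u^{-1}=\e^{\nu w}X$ with $X$ constant. The matrix $U=z^Auz^{-A}$ is single-valued on $\C^\times$. By \eqref{eq:g0}, $U^{\pm1}$ are bounded near $0$. Since $u^{\pm1}$ are holomorphic and exterior, $(U^{\pm1})_{ij}=O(|z|^{\alpha_i-\alpha_j})$ at $\infty$. So $U$ is an automorphism of $\cE_\alpha$, and it exhibits $\varphi$ as homogeneous. The converse follows from Propositions \ref{prop:frames} and \ref{prop:fixed}.
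\end{proof}

\section{Affine representations at level $-K+K/M$}\label{sec:affine}

Let $\fg=\mathfrak{sl}_K$, with the trace form and Weyl vector $\rho$. Fix an integer $M\ge1$, and put $\kappa=k+K=K/M$. In this section $d=\gcd(K,M)$ and $m=K/d$. We will apply the results with $M=N$ and $M=K+N$.

Let $V^k$ be the universal affine vertex algebra, and $L_k=V^k/I$ its simple quotient. For $x\in\fh$, let $\mathsf M(x)$ and $L(x)$ be the Verma and simple $\widehat\fg$-modules of level $k$ and highest weight $x-\rho$. Put
\[
Z_K=\{x\in\fh:\ L(x)\text{ is an }L_k\text{-module}\}.
\]
By Zhu's theory, $x\in Z_K$ if and only if the image of $I$ in the Zhu algebra $U(\fg)$ kills the top degree of $L(x)$. So $Z_K$ is cut out by Harish-Chandra projections, and is Zariski closed.

\begin{thm}\label{thm:affine}
We have $x\in Z_K$ if and only if there are a permutation $\tau$ and integers $b_i\ge0$ such that, for all $i$,
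\begin{equation}\label{eq:T}
x_i-x_{\tau(i)}+\kappa b_i=1,\qquad\text{and $i<\tau(i)$ whenever $b_i=0$.}
\end{equation}
\end{thm}

\subsection{A singular vector}

The following recursion is the Knizhnik--Zamolodchikov equation for the operator product of a field in $\C^K$ with its dual. We check what we need directly.

Let $\xi_a$, $\xi^a$ be dual bases of $\fg$. Let $J_l=\sum_a\xi^a(l)\otimes\xi_a$ act on $V^k\otimes\operatorname{Mat}_K$, by left multiplication in the second factor. Put $\cL_j(Y)=(\kappa j-K)Y+(\tr Y)1$. This operator is invertible for $0<j<M$. Starting from $\Omega_0=|0\rangle\otimes1$ and $\Omega_j=0$ for $j<0$, define
\begin{equation}\label{eq:rec}
\Sigma_j=-\sum_{i\ge1}J_{-i}\Omega_{j-i}\quad(0\le j\le M),\qquad\Omega_j=\cL_j^{-1}\Sigma_j\quad(0<j<M).
\end{equation}
Note that $\Sigma_0=0=\cL_0\Omega_0$.

\begin{lem}\label{lem:singular}
The entries of the traceless part of $\Sigma_M$ lie in $I$.
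\end{lem}

\begin{proof}
For $y\in\fg$, invariance gives $y(0)\Omega_j=\Omega_jy-y\Omega_j$. We show by induction on $j$ that, for $1\le l\le j\le M$,
\begin{equation}\label{eq:ward}
y(l)\Sigma_j=-\cL_j(y\,\Omega_{j-l}).
\end{equation}
For $j<M$ this says $y(l)\Omega_j=-y\Omega_{j-l}$, which is also trivially true for $l>j$.

We have $[y(l),J_{-i}]=-[y,J_{l-i}]+lk\delta_{li}\,y$. Write $\Omega=\Omega_{j-l}$. The inductive hypothesis gives
\[
y(l)\Sigma_j=\sum_{i\ge1}J_{-i}\,y\,\Omega_{j-l-i}+\sum_{i\ge1}[y,J_{l-i}]\Omega_{j-i}-lk\,y\Omega .
\]
The first sum and the terms $i>l$ of the second add up to $-y\Sigma_{j-l}$. Each of the $l$ terms with $i\le l$ contributes $-\sum_a[y,\xi_a]\xi^a\Omega=-Ky\Omega$. The term $i=l$ contributes in addition $\sum_a[y,\xi_a]\Omega\xi^a=y\tr\Omega-\tr(y\Omega)$. Substituting $\Sigma_{j-l}=\cL_{j-l}\Omega$ gives \eqref{eq:ward}.

The image of $\cL_M$ consists of scalar matrices. So the entries of the traceless part of $\Sigma_M$ are killed by all positive modes. They have degree $M>0$, so they generate a proper ideal.
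\end{proof}

\subsection{Necessity}

Suppose $x\in Z_K$. Let $\bE$ be the matrix with entries $E_{ij}=e_{ij}-\delta_{ij}/K\in\fg$, acting on the top degree of $L(x)$. The trace of any polynomial in $\bE$ is central, so it acts by a scalar. For a polynomial $R$, write $R[y,y']=(R(y)-R(y'))/(y-y')$.

\begin{lem}\label{lem:R}
There is a polynomial $R$ of degree $M$ with
\[
R(\bE)=0,\qquad\tr R[y,\bE]=R(y)-R(y-\kappa).
\]
\end{lem}

\begin{proof}
On the top degree, zero modes satisfy $o(\xi(-i)v)=(-1)^{i-1}o(v)\xi$ for $\xi\in\fg$ and $i\ge1$. Let $\omega_j$ be the matrix transpose of $(-1)^jo(\Omega_j)$, and let $c_j=\tr\omega_j$. The transpose of $(-1)^jo(\Sigma_j)$ is then $(\omega_0+\dots+\omega_{j-1})\bE$. By \eqref{eq:rec} and induction, for $j<M$ each $c_j$ is a scalar and $\omega_0+\dots+\omega_j=q_j(\bE)$. Here $q_{-1}=0$, and the polynomials $q_j$, of degree $j$, are defined by
\begin{equation}\label{eq:newton}
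\kappa p\,q_{M-p}(y)=c_{M-p}-(y-\kappa p)\,q_{M-p-1}(y),\qquad1\le p\le M .
\end{equation}
By Lemma \ref{lem:singular}, $q_{M-1}(\bE)\bE$ is a scalar $c_M$. So $R(y)=yq_{M-1}(y)-c_M$ kills $\bE$.

This definition of $R$ and \eqref{eq:newton} are Newton's interpolation scheme for $R$ at the nodes $0,\kappa,2\kappa,\dots$. Let $\delta f(y)=f(y)-f(y+\kappa)$. Then, for $0\le p\le M$,
\[
c_{M-p}=-(\delta^pR)(0),\qquad q_{M-p-1}(y')=\delta_y^pR[y,y']\big|_{y=0}.
\]
Put $\widetilde R(y)=\tr R[y,\bE]$. The identity $\tr q_j(\bE)=c_0+\dots+c_j$ now says that $(\delta^p\widetilde R)(0)=-\sum_{l>p}(\delta^lR)(0)$ for $0\le p<M$. Since $\deg\widetilde R<M$, it follows that $\widetilde R=-\sum_{l\ge1}\delta^lR=R-(1-\delta)^{-1}R$. This is $R(y)-R(y-\kappa)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:affine}]
We use the classical computation of Perelomov and Popov. Let $\ell_i=x_i+\frac{K-1}2$, let $v$ be the highest weight vector, and let $f$ be a polynomial in $\bE$. Since $f_{ji}v=0$ for $j<i$, and $[E_{ij},f_{ji}]=f_{ii}-f_{jj}$, we have
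\[
(\bE f)_{ii}v=\Bigl(\ell_if_{ii}-\sum_{j>i}f_{jj}\Bigr)v .
\]
Take $f=R[y,\bE]$, so that $(y-\bE)f=R(y)$. Define polynomials $R_i$ by $R_iv=(R-\sum_{j\ge i}f_{jj})v$. The display becomes $(y-\ell_i)f_{ii}v=R_{i+1}v$, that is,
\begin{equation}\label{eq:move}
(y-\ell_i)R_i=(y-\ell_i-1)R_{i+1}.
\end{equation}
Here $R_{K+1}=R$, and $R_1(y)=R(y-\kappa)$ by Lemma \ref{lem:R}. So \eqref{eq:move} extends to all $i\in\Z$, if we set $\ell_{i+K}=\ell_i-\kappa$ and $R_{i+K}(y)=R_i(y+\kappa)$.

A given $c\in\C$ is not a root of $R_i$ for $|i|$ large. By \eqref{eq:move}, its multiplicity in $R_i$ is
\[
\#\{j\ge i:\ell_j=c-1\}-\#\{j\ge i:\ell_j=c\}.
\]
This number is nonnegative for all $i$, and zero for $i\ll0$. Hence there is an order-preserving bijection $j\mapsto j'$ from $\{j:\ell_j=c\}$ to $\{j:\ell_j=c-1\}$, and it satisfies $j'>j$. Together these bijections form a permutation of $\Z$ commuting with translation by $K$. Writing $i'=\tau(i)+Kb_i$ for $1\le i\le K$ gives \eqref{eq:T}.
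\end{proof}

\subsection{Infinitely many modules}

Let $\Lambda$ be the root lattice, and let $r_i\in\mathfrak S_K$ exchange $i$ and $i+1$. Write $\ch L(x)=\sum_y\chi_x(y)\ch\mathsf M(y)$, using the Sugawara grading. Let $\widetilde W$ be the extended affine Weyl group. It is generated by $\mathfrak S_K$ and the diagram rotation
\[
\varpi(x)=(x_2,\dots,x_K,x_1-\kappa)+\tfrac\kappa K\mathbf 1 .
\]
The orbit $\widetilde W\rho$ is discrete. For $x$ in it, $\chi_x$ is supported in the same orbit, on $\|y\|\ge\|x\|$, and the matrix $(\chi_x(y))$ is unitriangular. So every function on the orbit is uniquely a locally finite combination of the $\chi_x$. Let $\cK$ be the space of those combinations involving only $x\in Z_K$.

The next lemma uses Arkhipov's twisting functors.

\begin{lem}\label{lem:twist}
The space $\cK$ is stable under $\widetilde W$. Moreover, if $x\in Z_K$ and $x_i-x_{i+1}\notin\Z$, then $r_ix\in Z_K$.
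\end{lem}

\begin{proof}
Up to an inner automorphism, $\varpi$ is a spectral flow. This preserves the class of $L_k$-modules \cite{Li}, so $\varpi\cK=\cK$.

Let $x\in Z_K$, $L=L(x)$ and $f=E_{i+1,i}(0)$. If $f$ is locally nilpotent on $L$, then $r_i\chi_x=-\chi_x$. Otherwise $f$ is injective, and we form the Ore localization $L[f^{-1}]$. This is again an $L_k$-module. Indeed, $\ad f$ acts locally nilpotently on the modes $Y$ of elements of $I$. So for $v\in L[f^{-1}]$ and $p\gg0$,
\[
f^pYv=\sum_j\binom pj(\ad f)^j(Y)\,f^{p-j}v=0 .
\]

Let $L'$ be the twist of $L[f^{-1}]/L$ by $r_i$, and let $\eta$ be the $i$-th simple root. Since $L$ is free over $\C[f]$,
\[
\ch L=\frac{\ch(L/fL)}{1-\e^{-\eta}},\qquad\ch L'=\frac{\e^{-\eta}\,r_i\ch(L/fL)}{1-\e^{-\eta}}=\sum_y\chi_x(y)\ch\mathsf M(r_iy).
\]
The $L_k$-module $L'$ lies in category $\cO$, with highest weight $r_ix-\rho$. So $r_ix\in Z_K$, and $r_i\chi_x\in\cK$ if $x\in\widetilde W\rho$. Finally, $f$ is injective whenever $x_i-x_{i+1}\notin\Z$.
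\end{proof}

The integral Weyl group of the vacuum is $W'=\mathfrak S_K\ltimes m\Lambda\subset\widetilde W$, a Coxeter group of type $\widetilde A_{K-1}$. Let $x_0$ be the dominant point of $W'\rho$, and $W_0$ its stabilizer. Call $v\in W'$ \emph{long} if it is the longest element of $vW_0$. Write $\rho=wx_0$ with $w$ long.

\begin{lem}\label{lem:cell}
If $v$ lies in the left cell of $w$, then $v$ is long and $vx_0\in Z_K$.
\end{lem}

\begin{proof}
Elements of a left cell have the same right descent set \cite{KL}, so $v$ is long. Let $P_{y,v}$ and $Q_{v,y}$ be the Kazhdan--Lusztig and inverse Kazhdan--Lusztig polynomials, evaluated at $1$. Put $C_v=\sum_yP_{y,v}\,y\in\Z[W']$. For long $v'$, the Kashiwara--Tanisaki formula \cite[Theorem 1.1]{KT} is
\begin{equation}\label{eq:KT}
\ch L(v'x_0)=\sum_{y\ge v'}(-1)^{\ell(y)-\ell(v')}Q_{v',y}\ch\mathsf M(yx_0).
\end{equation}
For long $v$, the number $P_{y,v}$ depends only on $yW_0$. By inversion, the coefficient of $\chi_{vx_0}$ in a function $\chi$ on $W'x_0$ is therefore $\sum_{y\in W'/W_0}\chi(yx_0)P_{y,v}$. So, for a simple reflection $r$ of $W'$, the coefficient of $\chi_{vx_0}$ in $r\chi_{v'x_0}$ is
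\[
\sum_y(-1)^{\ell(y)-\ell(v')}Q_{v',y}P_{ry,v}.
\]
This is also the coefficient of $C_{v'}$ in $rC_v$. If it is nonzero, then $v'x_0\in Z_K$ implies $vx_0\in Z_K$, by Lemma \ref{lem:twist}. By the definition of a left cell, each of its elements is reached from $w$ by a chain of such steps within the cell. As $wx_0=\rho\in Z_K$, the lemma follows.
\end{proof}

We also need the following fact about affine Weyl groups.
\begin{itemize}
\item[$(*)$] A left cell $\Gamma$ is infinite unless the unipotent class attached to its two-sided cell is distinguished.
\end{itemize}
For two-sided cells this is \cite[Theorem 8.1]{L1}. It passes to $\Gamma$ because every basis element of the two-sided cell occurs in a product $C_vC_{v'}$ with $v\in\Gamma$ and $v'\in\Gamma^{-1}$, by \cite[14.2 and 18.4]{L2}.

\begin{lem}\label{lem:infinite}
If $d>1$, then $Z_K$ is infinite.
\end{lem}

\begin{proof}
Since $m<K$ and $\rho_1-\rho_{m+1}=m$, a reflection of $W'$ fixes $\rho$. So $W_0\ne1$ and $w\neq1$. In type $A$ the only distinguished class is the regular one, whose cell is $\{1\}$. Now apply $(*)$ and Lemma \ref{lem:cell}.
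\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:affine}]
Suppose $x$ satisfies \eqref{eq:T}. Argue as in Lemma \ref{lem:blocks}, grouping indices by $x_i$ mod $\kappa\Z$ and ordering them lexicographically by $(\re x_i,i)$. This shows that all cycles of $\tau$ can be taken of length $m$. Thus $x$ is a shuffle of $d$ sequences of length $m$, each satisfying \eqref{eq:T}. Call such sequences \emph{blocks}. Adding a constant to a block gives another block.

We fix $\kappa$ and induct on $d$. Let $d=1$; we may assume $K\ge2$. The positive affine roots $\epsilon_i-\epsilon_{\tau(i)}+b_i\delta$ are the image of the simple integral roots of the vacuum under an element of $\widetilde W$, and this element takes $\rho$ to $x$. So the highest weight of $L(x)$ is principal admissible, and $x\in Z_K$ by \cite{A16}.

Let $d>1$. By Lemma \ref{lem:infinite} the closed set $Z_K$ is infinite, hence uncountable. So it contains a point $x^\circ\notin\Q^K$. By Lemma \ref{lem:twist} we may assume that the classes of its entries mod $\Q$ occupy consecutive intervals, of lengths $K_1,\dots,K_p$ with $p\ge2$. By the necessity already proved, $m$ divides every $K_j$. Let $\fl\subset\fg$ be the corresponding Levi subalgebra.

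We use the parabolic Wakimoto homomorphism \cite[\S6.3]{F}
\[
V^k\longrightarrow\cA\otimes V(\fl).
\]
Here $\cA$ is the $\beta\gamma$ system of the nilradical, and $V(\fl)$ is the tensor product of a nondegenerate Heisenberg algebra and the $V^{\kappa-K_j}(\mathfrak{sl}_{K_j})$. Let $L_\fl(y)$ be the simple $V(\fl)$-module of highest weight $y-\rho$. Then $\cA\otimes L_\fl(y)$ has a $\widehat\fg$-highest weight vector of the same weight. Its character is $\ch L_\fl(y)\prod_\eta(1-\e^{-\eta})^{-1}$, the product running over the positive real roots outside $\widehat\fl$.

All the integral real roots of $x^\circ$ lie in $\widehat\fl$. Formula \eqref{eq:KT} holds for any weight of level $k$, with its own integral Weyl group \cite{KT}. It therefore gives the same coefficients for $L(x^\circ)$ as for $L_\fl(x^\circ)$. Comparing characters, $L(x^\circ)\simeq\cA\otimes L_\fl(x^\circ)$.

So $I$ maps into the annihilator of this module, which is a proper ideal of $\cA\otimes V(\fl)$. As $\cA$ is simple, this ideal has the form $\cA\otimes J$, and $J$ lies in the unique maximal ideal of $V(\fl)$. Hence $y\in Z_K$ whenever $L_\fl(y)$ is a module for the simple quotient of $V(\fl)$. By induction, $Z_K$ contains every concatenation of $d$ blocks with total sum zero.

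Finally, let $x$ be a shuffle of $d$ blocks. Shift them by generic constants with sum zero. Entries of different blocks now have nonintegral differences, so Lemma \ref{lem:twist} leads from the concatenation to the shifted shuffle. Since $Z_K$ is closed, it contains $x$.
\end{proof}

\section{Higgs bundles and representations of $\cW_{K,N}$}

\subsection{Irreducible representations}

Put $\kappa=k+K=1/\nu$. Let $\cW^k=H(V^k)$ be the principal Drinfeld--Sokolov reduction. Its Zhu algebra is the center of $U(\fg)$ \cite{A07}. So its simple positive-energy modules are labeled by central characters $\gamma_x$, $x\in\fh/\mathfrak S_K$, where $\gamma_x$ belongs to the highest weight $x-\rho$. The central charge and the lowest conformal weight are
\[
c=K-1-\frac{12(1-\kappa)^2}{\kappa}\|\rho\|^2,\qquad\Delta_x=\frac{\|x\|^2-(1-\kappa)^2\|\rho\|^2}{2\kappa}.
\]
We let $\bL(a)$ be the module with $x=\kappa a$. Then $\ceff=c-24\Delta_x$ is given by \eqref{eq:ceff}.

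\begin{prop}\label{prop:W}
$\bL(a)$ is a $\cW_{K,N}$-module if and only if $a\in S_{K,N}$.
\end{prop}

\begin{proof}
For necessity we use Theorem \ref{thm:affine} with $M=K+N$. By \cite[\S4, \S7 and Theorem 8.1]{A15}, $H(L_k)$ is a quotient of $\cW^k$. Moreover, $\gamma_x$ factors through its Zhu algebra exactly when the Whittaker module of central character $\gamma_x$ is a module for the Zhu algebra of $L_k$. By theorems of Kostant and Duflo, this Whittaker module and the Verma modules of central character $\gamma_x$ have the same annihilator, $U(\fg)\ker\gamma_x$.

Order $x=\kappa a$ by increasing real part. Then the Verma module of $\fg$ is simple, so $\bL(a)$ is an $H(L_k)$-module if and only if $x\in Z_K$. For this ordering, $b_i=0$ is impossible in \eqref{eq:T}. The condition thus becomes $a_{\tau(i)}-a_i+s=b_i-1\in\Z_{\ge0}$, which says $a\in S_{K,N}$. In particular $H(L_k)\neq0$, so $H(L_k)$ surjects onto $\cW_{K,N}$. This proves necessity.

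For sufficiency we use Theorem \ref{thm:affine} with $M=N$, and the method of \cite{AV}. Put $\kappa'=k'+K=1/s$, so that $\kappa=\kappa'/(\kappa'+1)$. For $\kappa'\notin\Q_{\le0}$ the coset theorem \cite[Theorem 8.7]{ACL} gives an isomorphism $\cW^k\simeq(V^{k'}\otimes L_1)^{\fg[t]}$, depending regularly on $\kappa'$. Its image $(L_{k'}\otimes L_1)^{\fg[t]}$ is simple, by \cite[Theorems 4.1 and 4.3]{ACK}; the argument is recalled in \cite[\S4]{AV}. So $\cW_{K,N}\subset L_{k'}\otimes L_1$.

Let $v$ be a highest weight vector of level $k'$ and weight $x'-\rho$. Then $v\otimes|0\rangle$ is a highest weight vector for $\cW^k$. Its eigenvalues are polynomial in $x'$ and regular in $\kappa'$. For irrational $\kappa'$ and dominant integral $x'-\rho$, the branching rule \cite[Main Theorem 3]{ACL} identifies its central character as $\gamma_{(1-\kappa)x'}$. By density this holds in general. For $x'=\kappa'a$ it is the central character of $\bL(a)$.

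Now let $a\in S_{K,N}$, ordered by decreasing real part. Choose $\tau$ with $b_i=a_{\tau(i)}-a_i+s\in\Z_{\ge0}$. If $b_i=0$, then $i<\tau(i)$. So $x'=\kappa'a$ satisfies \eqref{eq:T} at level $k'$. Hence $L(x')\otimes L_1$ is a $\cW_{K,N}$-module, and it has $\bL(a)$ as a subquotient.
\end{proof}

Since $S_{K,N}=-S_{K,N}$, the result is unaffected by conventions which exchange a module with its contragredient.

\subsection{The correspondence}

\begin{thm}\label{thm:main}
Let $K\ge2$ and $N\ge1$ be arbitrary integers.
\begin{enumerate}
\item The map $a\mapsto\bL(a)$ is a bijection from $S_{K,N}/\mathfrak S_K$ to the set of simple positive-energy $\cW_{K,N}$-modules. For real $a\in\fh$ the following are equivalent:
\begin{itemize}
\item $\bL(a)$ is a $\cW_{K,N}$-module;
\item $\cE_a$ carries a Higgs field of type $(K,N)$;
\item $a$ is the weight of a symmetric frame at a fixed point of $\cM_{K,N}$.
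\end{itemize}
\item At every point $[(\cE_\alpha,\varphi)]\in\cM_{K,N}$,
\[
\mu\ge\frac1{12}\bigl(K-1-\ceff(\alpha)\bigr).
\]
Equality holds if and only if $\varphi$ is homogeneous. For $K$ and $N$ coprime, it holds if and only if the point is fixed by $\C^\times$.
\item At every fixed point, with a symmetric frame of weights $a$ and $\beta$,
\[
\mu=\frac1{12}\bigl(K-1-\ceff(a)\bigr)-\frac K{K+N}\|\beta\|^2 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) combines Propositions \ref{prop:W}, \ref{prop:shape} and \ref{prop:frames}. By \eqref{eq:ceff} we have $\frac1{12}(K-1-\ceff(a))=\|a\|^2/\nu$. So (2) and (3) are Propositions \ref{prop:bound} and \ref{prop:fixed}, together with the classification of fixed points for $d=1$ in \cite[\S3]{FN}.
\end{proof}

\section{Three examples}

\subsection{The case of $\cM_{2,2}$}\label{sec:22}

Take $\phi f_1=f_2$ and $\phi f_2=z^2f_1$. Give the eigensections $z^{1/2}f_1\pm z^{-1/2}f_2$ the orders $\pm\theta$, where $0\le\theta<\frac12$. This is a stable fixed point with $a=(\frac12,-\frac12)$ and $\beta=(\theta,-\theta)$, so $\mu=\frac14-\theta^2$.

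The frame $f_1,\ f_2-zf_1$ splits the filtration, and $\alpha=(\frac12-\theta,\theta-\frac12)$. The lower bound is $(\frac12-\theta)^2$, which is attained only for $\theta=0$. Thus for $d>1$ a fixed point need not be homogeneous, and the correction in Theorem \ref{thm:main}(3) is really needed.

\subsection{The case of $\cM_{4,6}$}

Here $c=-51$, and the blocks are the two weights of the $(2,5)$ Virasoro minimal model. The simple $\cW_{4,6}$-modules form three curves,
\[
a=(t+p,\ t-p,\ -t+q,\ -t-q),\qquad t\in\C,\quad(p,q)\in\{(\tfrac14,\tfrac14),(\tfrac14,\tfrac34),(\tfrac34,\tfrac34)\}.
\]
On them $\ceff=3-\frac{48}5(2t^2+p^2+q^2)$. The vacuum is the point $t=\frac32$ of the last curve.

\subsection{The case of $\mathfrak{so}_8$}\label{sec:D4}

The set $S_{K,N}$ has an evident analogue for any simple $\fg$. It consists of those $a\in\fh$ for which the sum of the eigenspaces of $\ad a$ with eigenvalues in $-s+\Z_{\ge0}$ contains a regular semisimple element. The analogue of Proposition \ref{prop:W} fails.

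\begin{prop}
Let $\fg=\mathfrak{so}_8$ and $s\in\frac12+\Z_{\ge0}$. The set just defined is finite, but the simple principal $\cW$-algebra at level $-6+1/(1+s)$ has infinitely many simple modules.
\end{prop}

\begin{proof}
Let $X$ be such a regular semisimple element, $\mathfrak t$ its centralizer, and $\sigma=\exp(2\pi\I\ad a)$. Then $\sigma X=-X$. Since $-1$ lies in the Weyl group, $\sigma$ acts on $\mathfrak t$ by $-1$. So $\sigma^2$ lies in the torus and is inverted by $\sigma$. Thus $\sigma^4=1$, and $4a$ is a coweight.

Take $a$ dominant. If some simple root exceeded $s$ on $a$, then $X$, and hence $\mathfrak t$, would lie in a proper standard parabolic $\mathfrak p$. But $\sigma$ acts trivially on $\mathfrak p/[\mathfrak p,\mathfrak p]$, which is a nonzero quotient of $\mathfrak t$. So $a$ is bounded, and the set is finite.

Now consider the affine algebra at shifted level $\kappa'=1/s$, which has numerator $2$. Lemmas \ref{lem:twist} and \ref{lem:cell} hold with the same proofs, since a spectral flow moves the affine node to a finite one. There are four positive roots of even height, so the longest element of $W_0$ has length $4$. Lusztig's $\mathbf a$-function is therefore at least $4$ on the cell of $w$. The distinguished classes of $\mathfrak{so}_8$ are the regular and subregular ones, and on their cells it is $0$ and $1$ \cite[Theorem 4.8]{L1}.

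By $(*)$, $L(x)$ is an $L_{k'}$-module for an infinite discrete set of real $x$. The coset theorems used in Proposition \ref{prop:W} hold for all simply laced $\fg$. They give simple $\cW$-modules of lowest conformal weights $(\|x\|^2-\|\rho\|^2)/(2\kappa'(\kappa'+1))$, and these are unbounded.
\end{proof}

\end{document}
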